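\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\def\a{\alpha}\def\ab{\underline{\alpha}}\def\b{\beta}\def\ga{\gamma}\def\Ga{\Gamma}
\def\si{\sigma}\def\om{\omega}\def\Om{\Omega}\def\ep{\epsilon}\def\la{\lambda}\def\vs{\varsigma}
\def\pa{\partial}\def\les{\lesssim}\def\Lb{{\underline{L}}}\def\Lie{\mathcal{L}}
\def\cH{\mathcal{H}}\def\Hb{\underline{\mathcal{H}}}\def\E{\mathcal{E}}\def\cD{\mathcal{D}}
\def\cC{\mathcal{C}}\def\cT{\mathcal{T}}\def\cK{\mathcal{K}}\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}\def\cM{\mathcal{M}}\def\m{\mathfrak{m}}\def\sD{\slashed{D}}
\def\tg{\mathrm{tan}}\def\bt{\bar t}\def\bw{\bar w}\def\bv{\bar v}\def\Fo{\mathring{F}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

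\begin{document}
\title{Exterior decay for massive Maxwell-Klein-Gordon equations\\ with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove pointwise decay for the massive Maxwell-Klein-Gordon system outside an arbitrary forward light cone, for initial data of arbitrary size, together with weighted energy estimates in the exterior region. Earlier results required either a small scalar field, or a cone so far out that the data outside it are small. We also allow slower decay of the Maxwell data, and we improve the decay rates of both fields. The proof is gauge independent. It combines Kirchhoff's formula with energy fluxes through backward light cones, measured in a boosted frame. This gives a linear integral inequality for the solution, whose coefficient is small on average in thin null slabs.
\end{abstract}

\section{Introduction}

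This paper concerns the long time behavior of large solutions to the massive Maxwell-Klein-Gordon equations on $\mathbb{R}^{3+1}$, with the metric $m=\mathrm{diag}(-1,1,1,1)$. The unknowns are a real $1$-form $A$ and a complex scalar field $\phi$. Put $D_\mu=\pa_\mu+iA_\mu$ and $F=dA$, so that $[D_\mu,D_\nu]=iF_{\mu\nu}$. The equations are
\begin{equation}\label{mMKG}\tag{mMKG}
\pa^\nu F_{\mu\nu}=J[\phi]_\mu:=\Im(\phi\,\overline{D_\mu\phi}),\qquad \Box_A\phi:=D^\mu D_\mu\phi=\phi .
\end{equation}
They are invariant under $(A,\phi)\mapsto(A-d\chi,e^{i\chi}\phi)$. At $t=0$ we prescribe the spatial part of the connection, with magnetic field $H_i={}^*F_{0i}$, and
\[
F_{0i}=E_i,\qquad \phi=\phi_0,\qquad D_0\phi=\phi_1 .
\]
We call the data admissible if they are smooth and $\mathrm{div}\,E=\Im(\phi_0\overline{\phi_1})$. Their total charge is $q_0=\frac1{4\pi}\int_{\mathbb{R}^3}\Im(\phi_0\overline{\phi_1})dx$.

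\medskip

By the theorem of Eardley-Moncrief \cite{EM} and finite speed of propagation, admissible data have a global smooth solution, unique up to gauge. See also Klainerman-Machedon \cite{KM}. These results give no decay. For the massless system, decay is now known for data of any size. Lindblad-Sterbenz \cite{LS} treated small data, Yang \cite{Y} allowed a large Maxwell field, and Yang-Yu \cite{YY} and Wei-Yang-Yu \cite{WYY} removed all smallness. The last two works use conformal invariance, which the mass destroys.

\medskip

For \eqref{mMKG}, Psarelli \cite{P1} applied the hyperboloidal method of Klainerman \cite{K} to small, essentially compactly supported data. Klainerman-Wang-Yang \cite{KWY} obtained decay in the exterior region $\{|x|\ge t+R\}$ when the scalar field and the chargeless part of the Maxwell field are small on $\{|x|\ge R\}$. For large data this applies only if $R$ is large, so it covers only the part of null infinity near spatial infinity. Fang-Wang-Yang \cite{FWY} obtained decay in the whole spacetime for a large Maxwell field and a small scalar field. Chen \cite{C} derived precise asymptotics for small data. For general large data there is the integrated local energy estimate of \cite{P2}. We know of no pointwise decay estimate in the domain of influence of a large scalar field.

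Here we prove such estimates outside every forward light cone, and thus along the whole of future null infinity. We do not treat the behavior of large solutions near timelike infinity.

\subsection{Main results}

Let $r=|x|$, $\om=x/r$ and
\[
w=r-t,\qquad v=r+t,\qquad L=\pa_t+\pa_r,\qquad \Lb=\pa_t-\pa_r .
\]
In the exterior region $w$ is comparable to the weight $u_+$ of \cite{KWY}. Let $e_1,e_2$ be an orthonormal frame on the spheres of constant $(t,r)$, and let $\sD$ be the angular part of $D$. The null components of a $2$-form $G$ are
\[
\a_B[G]=G(L,e_B),\quad \ab_B[G]=G(\Lb,e_B),\quad \rho[G]=\tfrac12G(\Lb,L),\quad \si[G]=G(e_1,e_2).
\]
We always take $t\ge0$. Let $\cH_W=\{w=W\}$ and $\Hb_V^W=\{v=V,\ w\ge W\}$, both with the measure $dx=r^2drd\om$. Double integrals are with respect to $dxdt$. For a complex field $\psi$ and a $2$-form $G$, the energy flux through these cones is
\begin{align*}
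E[\psi,G](W)={}&\int_{\cH_W}\big(|D_L\psi|^2+|\sD\psi|^2+|\psi|^2+|\a|^2+\rho^2+\si^2\big)\\
&+\sup_V\int_{\Hb_V^W}\big(|D_\Lb\psi|^2+|\sD\psi|^2+|\psi|^2+|\ab|^2+\rho^2+\si^2\big),
\end{align*}
where the components are those of $G$. We omit an argument that is zero. For $0<a<2$ set
\[
\cM_a[G](W)=W^aE[G](W)+\int_{\cH_W}r^a|\a|^2+\sup_V\int_{\Hb^W_V}r^a(\rho^2+\si^2)+\iint_{w\ge W}r^{a-1}(|\a|^2+\rho^2+\si^2).
\]

Let $\Ga=\{\pa_\mu,\ \Om_{\mu\nu}=x_\mu\pa_\nu-x_\nu\pa_\mu\}$. As in \cite{KWY}, put $\zeta(\pa_\mu)=-1$ and $\zeta(\Om_{\mu\nu})=0$. For a string $Z^k=Z_1\cdots Z_k$ of elements of $\Ga$, write $\zeta(Z^k)=\sum\zeta(Z_i)$, $D_Z^k=D_{Z_1}\cdots D_{Z_k}$ and $\Lie_Z^k=\Lie_{Z_1}\cdots\Lie_{Z_k}$.

The chargeless part of $F$ is $\tilde F=F-q_0r^{-2}dt\wedge dr$. Its initial electric field is $\tilde E=E-q_0r^{-2}\om$. With $\bar D$ and $\bar\nabla$ denoting spatial derivatives, we measure the data by
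\begin{equation}\label{norm}
\E=\sum_{l\le2}\int_{r\ge R}r^{\ga+2l}\big(|\bar\nabla^l\tilde E|^2+|\bar\nabla^lH|^2\big)dx
+\sup_{U\ge R}U^\b\int_{r\ge U}\Big(\sum_{l\le3}|\bar D^l\phi_0|^2+\sum_{l\le2}|\bar D^l\phi_1|^2\Big)dx .
\end{equation}

\begin{thm}[Main theorem]\label{main}
Let $R\ge1$, $0<\ga<2$ and $\b>5$. For any admissible data with $\E<\infty$, the solution of \eqref{mMKG} satisfies the following estimates in $\{r\ge t+R\}$.
\begin{itemize}
\item[(1)] With $\a,\ab,\tilde\rho,\si$ the null components of $\tilde F$,
\begin{gather*}
|\phi|^2\le C\E r^{-\frac72}w^{\frac72-\b},\qquad
r^2|D_L\phi|^2+r^2|\sD\phi|^2+w^2|D_\Lb\phi|^2\le C\E r^{-\frac52}w^{\frac92-\b}\log(2r),\\
|\a|^2\le C\E r^{-3-\ga},\qquad
\tilde\rho^2+\si^2\le C\E r^{-4}\int_w^{w+r}s^{-\ga}ds,\qquad
|\ab|^2\le C\E r^{-2}w^{-1-\ga}.
\end{gather*}
\item[(2)] For all $V\ge W\ge R$ and all $Z^k$ with $k\le2$,
\begin{gather*}
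W E[D_Z^k\phi](W)+\int_{\cH_W}r|D_LD_Z^k\phi|^2+\int_{\Hb_V^W}r\big(|\sD D_Z^k\phi|^2+|D_Z^k\phi|^2\big)\le C\E W^{1-\b+2k+2\zeta(Z^k)},\\
\cM_\ga[\Lie_Z^k\tilde F](W)\le C\E W^{2\zeta(Z^k)}.
\end{gather*}
\end{itemize}
The constant $C$ depends only on $\ga$, $\b$ and an upper bound for $\E+|q_0|$.
\end{thm}

Since nothing is assumed small, the vertex of the cone can be moved at will.

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{main}, let $T\ge0$ be arbitrary. Then the estimates in (1) hold in $\{r\ge\max(1,t-T)\}$, with $w$ replaced by $1+|r-t|$ and $C\E$ replaced by a constant depending on $T$ and the data. In particular, the energy of $\phi$ in $\{|r-t|\le T\}$ at time $t$ tends to zero as $t\to\infty$.
\end{cor}

\begin{remark}
The main theorem of \cite{KWY} corresponds to $1<\ga<2$, $\b=\ga+4$ and small $\E$. Its energy estimates are contained in (2), and its bound for $\ab$ is the same as ours. The other pointwise bounds compare as follows.
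\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &\text{\cite{KWY}}&\text{Theorem \ref{main}}\\\hline
|\phi|^2& r^{-3}w^{-\ga}& r^{-7/2}w^{-1/2-\ga}\\
r^2|D_L\phi|^2+r^2|\sD\phi|^2+w^2|D_\Lb\phi|^2& r^{-5/2+\ep}w^{1/2-\ga}& r^{-5/2}w^{1/2-\ga}\log(2r)\\
|\a|^2& r^{-2-\ga}w^{-1}& r^{-3-\ga}\\
\tilde\rho^2+\si^2& r^{-2-\ga}w^{-1}& r^{-4}w^{1-\ga}
\end{array}
\]
The range $0<\ga\le1$ is covered neither by \cite{KWY} nor by \cite{FWY}. For $\ga<1$ the Maxwell data may decay more slowly than the Coulomb field.
\end{remark}

\begin{remark}
The Maxwell part of \eqref{norm} is the norm used in \cite{KWY}. For the scalar field, the norm printed there (we refer to the arXiv version) puts only the weight $r^{\ga+2l}$ on $|\bar D^{l+1}\phi_0|^2+|\bar D^l\phi_0|^2+|\bar D^l\phi_1|^2$, $l\le2$. Theorem \ref{main} does not cover all such data. However, that norm is too weak for the conclusions of \cite{KWY}, and \eqref{norm} with $\b=\ga+4$ is what they require.

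To see this, take $A=0$ and $\phi$ real, so that \eqref{mMKG} reduces to $\Box\phi=\phi$. The data $\phi_0=0$, $\phi_1=\delta(1+r^2)^{-(7+2\ga)/8}$ are small in the printed norm. At $t=0$ they give $r^2|D_L\phi|^2\approx\delta^2r^{-3/2-\ga}$, which violates the asserted bound $r^{-2-\ga+\ep}$. Moreover, the flux estimate of \cite{KWY} for $Z^2=\pa_\mu\pa_\nu$ and conservation of energy imply
\[
\int_{t=0,\,r\ge U}\big(|\pa^3\phi|^2+|\pa^2\phi|^2\big)dx\les U^{-\ga-4}.
\]
As $\phi=\Box\phi$, this says exactly that the scalar part of \eqref{norm} is finite with $\b=\ga+4$.
\end{remark}

\begin{remark}
The power $r^{-7/2}$ in (1) is optimal, already for $\Box\phi=\phi$. Let $t$ be large, $x=(t+R,0,0)$ and $\varrho(y)=(t^2-|x-y|^2)^{1/2}$. Let $\chi\ge0$ be a fixed bump function supported in the unit ball about $(R+2,0,0)$. On this ball $\varrho\approx|\bar\nabla\varrho|\approx t^{1/2}$. The data $\phi_0=0$, $\phi_1=t^{-1}\chi\cos(\varrho-\frac{3\pi}4)$ have $\E$ bounded independently of $t$. By the asymptotics of the Bessel function $J_1$, we have $|\phi(t,x)|=\frac1{4\pi}|\int\varrho^{-1}J_1(\varrho)\phi_1dy|\approx t^{-7/4}$.
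\end{remark}

We now outline the proof. Outside the light cone the vector field $K=r\pa_t+t\pa_r$ is timelike, with length $\tau=(r^2-t^2)^{1/2}$. We measure all tensors in the rest frame of $N=K/\tau$, and use $\eta=\frac12\log(v/w)$ as time. The central quantity is
\[
\m=\tau^2\big(|F|_N+|\phi|^2\big).
\]
Kirchhoff's formula and Hardy's inequality bound $\m(p)$ by the square root of the $K$-flux of $D_Z\phi$ through the backward cone of $p$, for Killing fields $Z$ adapted to $p$. The energy estimate bounds this square root by an integral of $\m$. Both bounds are linear once the basic energy is controlled. Schematically,
\[
\sup_{\eta'\le\eta}\m\les1+\int_0^\eta\kappa(\eta')\sup_{\eta''\le\eta'}\m\;d\eta',
\]
where $\kappa^2$ is the $K$-energy of $\phi$ on a level set of $\eta$.

For large data this only bounds $\m$ by a large power of $r$. To do better we advance through null slabs of width $\delta$, and for each slab we move the vertex of the cone to within distance $\delta$ of it. The derivative $D_\Lb\phi$ then enters $\kappa^2$ with a factor $\delta$, and the other contributions are integrable in $\eta$. So $\kappa$ is small on average, and $\m$ grows at most like a small power of $r$. Next we use the mass, thanks to which the flux of $D_Z\phi$ controls $D_Z\phi$ itself. This gains a power of $\tau$ in Kirchhoff's formula and turns slow growth into decay. The remaining estimates can then be ordered so that each is linear in its unknown.

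Several ingredients come from earlier work. The combination of Kirchhoff's formula with the flux through backward cones is due to \cite{EM}, and weighted fluxes through such cones are central in \cite{WYY}. The multiplier $K$ belongs to the family used in \cite{LS}. The multipliers $r^aL$ are those of \cite{DR}, and the bounded weight in Lemma \ref{energy} is of the type introduced in \cite{A}. Splitting off a free Maxwell field follows \cite{Y,FWY}. Contracting $F$ with the position vector to get wave equations is a form of Penrose's spin lowering \cite{Pe}. The $w$-weighted fluxes, the commutator identities and the Sobolev inequalities on outgoing cones follow \cite{KWY}.

\section{Preliminaries and energy identities}

Implicit constants, and constants denoted by $C$, depend only on $\ga$, $\b$ and an upper bound for $\E+|q_0|$. We write $J=J[\phi]$ and
\[
c=\min(\ga/2,\,1/8).
\]
Fix a large $v_*$, and let $\cD_W=\{t\ge0,\ w\ge W,\ v\le v_*\}$ and $\cD=\cD_R$. All spacetime integrals and fluxes are restricted to the compact set $\cD$, so they are finite. No constant will depend on $v_*$, and the theorem follows on letting $v_*\to\infty$.

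At $t=0$ we have, for $U\ge R$ and with spacetime derivatives,
\begin{gather}
\sum_{l\le3}\int_{r\ge U}|D^l\phi|^2dx+\sup_{r\ge U}\big(|\phi|^2+|D\phi|^2\big)\les\E U^{-\b},\label{data1}\\
\sum_{l\le2}\|\pa^lJ\|_{L^2(r\ge U)}\les\E U^{-\b},\qquad \sum_{l\le2}\int_{r\ge R}r^{\ga+2l}|\pa^l\tilde F|^2dx\les\E.\label{data2}
\end{gather}
Indeed, Kato's inequality $|\pa|\psi||\le|D\psi|$ and the embeddings $H^1\subset L^6$, $W^{1,6}\subset L^\infty$ give the supremum bound and $\|F\|_{L^\infty(r\ge R)}\les1$. Maxwell's equations give $\|\pa F\|_{L^2(r\ge R)}\les1$. Eliminating time derivatives from $D^l\phi$ by means of the equation produces only additional terms $F\phi$, $FD\phi$ and $(\pa F)\phi$. This proves \eqref{data1}. Then \eqref{data2} follows from the Leibniz rule and Maxwell's equations.

\subsection{The boosted frame and backward light cones}

Let $R'\ge R$ and $0\le b<R'$. On $\cD_{R'}$ define
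\begin{gather*}
\bt=t+b,\qquad \bw=r-\bt,\qquad \bv=r+\bt,\qquad \tau=(\bv\bw)^{1/2},\qquad e^{2\eta}=\bv/\bw,\\
K=r\pa_t+\bt\pa_r=\tfrac12(\bv L+\bw\Lb),\qquad N=K/\tau,\qquad S=\bt\pa_t+r\pa_r=\tfrac12(\bv L-\bw\Lb).
\end{gather*}
Then $\eta\ge0$, $r\le\bv\le2r$ and $\tau=\bw e^\eta=\bv e^{-\eta}$. The frame $\{N,S/\tau,e_1,e_2\}$ is orthonormal. We denote by $|\cdot|_N$ the Euclidean norm of the components of a tensor in this frame, and by $|\cdot|$ the Cartesian norm. For a $1$-form $\xi$ and a $2$-form $G$,
\begin{equation}\label{Nnorm}
\tau|\xi|_N\approx\bv|\xi_L|+\bw|\xi_\Lb|+\tau|\slashed\xi|,\qquad |G|_N\approx e^\eta|\a|+|\rho|+|\si|+e^{-\eta}|\ab|.
\end{equation}
We write $K_0$ for $K$ with $b=0$. The vector field $2K_0-K$ is future directed and causal.

For $p\in\cD_{R'}$, let $\mathcal J_p\subset\cD_{R'}$ be the causal past of $p$ in $\{t\ge0\}$, and let $\cC_p$ be its null boundary. Subscripts $p$ and $q$ indicate where a function is evaluated, and functions without a subscript are evaluated at $q$. For $q\in\mathcal J_p$ we have $\bw_q\ge\bw_p$ and $\bv_q\le\bv_p$, and we put
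\begin{equation}\label{lambda}
\la=e^{\eta_p-\eta_q},\qquad\text{so that}\qquad\la^2=(\bv_p/\bv_q)(\bw_q/\bw_p).
\end{equation}
For $q\in\cC_p$ put $z=p-q$ and $\vs=-m(N_q,z)$. Choose orthonormal vectors $e_1',e_2'$ orthogonal to $N_q$ and $z$, and let
\[
|\xi|_\tg^2=|\xi(z/\vs)|^2+|\xi(e_1')|^2+|\xi(e_2')|^2 .
\]
This measures the restriction of $\xi$ to the tangent space $z^\perp$ of the cone. The Killing fields adapted to $p$ are
\[
\Ga_p=\big\{B=\om_p^i(x_i\pa_t+\bt\pa_i),\quad e^{-\eta_p}\Om_{ij},\quad \bw_p\pa_\mu\big\},
\]
and we set $|\xi|_{\Ga_p}=\sum_{Z\in\Ga_p}|\xi(Z)|$.

\begin{lem}\label{geom}
Let $q\in\mathcal J_p$, and let $\theta$ be the angle between $\om_p$ and $\om_q$. The following hold at $q$, with absolute constants.
\begin{itemize}
\item[(1)] $\sin\theta\le2e^{-\eta_q}$ and $-m(N_p,N_q)\le\la$. If $q\in\cC_p$, then $\vs\approx\tau_p\sinh(\eta_p-\eta_q)$.
\item[(2)] $|Z|_N+\tau|\nabla Z|_N\les\tau$ for all $Z\in\Ga_p$.
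\item[(3)] $\tau|\xi|_N\les(\la+\bw_q/\bw_p)|\xi|_{\Ga_p}$.
\item[(4)] If $q\in\cC_p$, then $\tau|\xi|_N\les\tau|\xi|_\tg+(\bw_q/\bw_p)|\xi|_{\Ga_p}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $d=\eta_p-\eta_q$. Since $p-q$ is causal,
\begin{equation}\label{angle}
2r_pr_q(1-\cos\theta)\le(\bv_p-\bv_q)(\bw_q-\bw_p)\le\bv_p\bw_q-\bv_q\bw_p=2\tau_p\tau_q\sinh d .
\end{equation}
In particular $1-\cos\theta\le\bw_q/r_q\le2e^{-2\eta_q}$, which bounds $\sin\theta$. The other claims follow from \eqref{angle}, from $0\le\bt\le r$, and from
\[
-m(K_p,K_q)=\tau_p\tau_q\cosh d+\bt_p\bt_q(1-\cos\theta),\qquad
\tau_q\vs=\tau_p\tau_q\sinh d+r_p\bt_q(1-\cos\theta).
\]

(2) Write $\om_p=\cos\theta\,\om_q+\sin\theta\,e_1$. Then
\begin{equation}\label{B}
B=\cos\theta\,K+\bt\sin\theta\,e_1,\qquad \bt\sin\theta\le2\tau .
\end{equation}
Also $\nabla B=\pm dt\wedge(\om_p\cdot dx)$, so $|\nabla B|_N\les1+e^\eta\sin\theta\les1$. For the other fields use $|\Om_{ij}|_N\le r$ and $|\nabla\Om_{ij}|_N+|\pa_\mu|_N\les e^\eta$, together with $\eta_q\le\eta_p$ and $\bw_p\le\bw_q$.

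(3) By \eqref{Nnorm}, $\tau|\xi|_N\les|\xi(K)|+\bw|\xi|+\tau|\slashed\xi|$. The last two terms satisfy the claimed bound, since $\tau|\slashed\xi|\les e^{-\eta}\sum|\xi(\Om_{ij})|$. If $\bt\le r/2$, then $|\xi(K)|\les\bw|\xi|$. Suppose $\bt\ge r/2$. The function $x\cdot\om_p-\bt$ is positive on $\mathcal J_p$, so $\cos\theta\ge\frac12$. Then \eqref{B} gives $|\xi(K)|\les|\xi(B)|+\tau|\slashed\xi|$.

(4) If $\bv_q\ge\bv_p/2$, then $\la\les\bw_q/\bw_p$ and (3) applies. Otherwise $t_p-t_q\ge\bv_p/4$, while $\vs\les\tau_p\la=\bv_pe^{-\eta_q}$. Hence $a:=\vs/(t_p-t_q)\les e^{-\eta_q}$. The vector $N-a\pa_t$ lies in $z^\perp$ and has bounded $N$-norm. Thus $\tau|\xi(N)|\les\tau|\xi|_\tg+\bw_q|\xi(\pa_t)|$, and (4) follows.
\end{proof}

\subsection{Sobolev inequalities and linear waves}

We write $\|f\|_p$ for the $L^p$ norm on a sphere of constant $(t,r)$, with respect to the measure $d\om$ of the unit sphere. The norms $H^1$ and $W^{1,4}$ also refer to the unit sphere. We use the Gagliardo-Nirenberg inequalities
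\begin{equation}\label{GN}
\|f\|_4^2\les\|f\|_2\|f\|_{H^1},\qquad \|f\|_6^3\les\|f\|_4^2\|f\|_{H^1},\qquad \|f\|_\infty^3\les\|f\|_2\|f\|^2_{W^{1,4}},
\end{equation}
and the logarithmic inequality (see \cite{BW}; it follows by splitting $f$ at frequency $\Lambda$)
\begin{equation}\label{BW}
\|f\|_\infty^2\les\log\Lambda\,\|f\|_{H^1}^2+\Lambda^{-1}\|f\|_{W^{1,4}}^2,\qquad\Lambda\ge2.
\end{equation}
By Kato's inequality, these and the next lemma also hold with covariant derivatives.

\begin{lem}\label{sob}
Let $\Sigma=\{t=0,\ w\le r\le2w\}$ and $l\in\{0,1\}$. On each sphere of $\cH_w$,
\begin{align*}
r^{\frac52}w^{-\frac12}\|f\|_2^2&\les\int_\Sigma(|\bar\nabla f|^2+|f|^2)+\int_{\cH_w}\big(rw^{-1}|Lf|^2+|f|^2\big),\\
r^{1+2l}\|f\|_4^2&\les\int_\Sigma r^{2l}(|\bar\nabla f|^2+r^{-2}|f|^2)+\int_{\cH_w}r^{2l}\big(|Lf|^2+|\slashed\nabla f|^2+r^{-2}|f|^2\big).
\end{align*}
\end{lem}

\begin{proof}
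On the sphere $\{t=0,\ r=w\}$ these are trace inequalities. For the first estimate, integrate
$L(r^{5/2}\|f\|_2^2)\les r^2(r^{1/2}\|f\|_2\|Lf\|_2+\|f\|_2^2)$ along $\cH_w$. For the second, let $X=r^{1+2l}\|f\|_4^2$. By \eqref{GN},
\[
L(X^2)\les r^{2+4l}\big(\|Lf\|_2+r^{-1}\|f\|_2\big)\|f\|_6^3\les Xr^{2+2l}\big(\|Lf\|_2^2+r^{-2}\|f\|_{H^1}^2\big).
\]
Divide by $X$ and integrate.
\end{proof}

Let $n$ be a future directed unit timelike vector. Parametrize $\cC_p$ by $z=s(n+\vartheta)$, where $\vartheta$ is a unit vector orthogonal to $n$. The measure $d\mu=s\,ds\,d\vartheta$ does not depend on $n$. Kirchhoff's formula reads
\begin{equation}\label{kirch}
f(p)=f_{\rm hom}(p)-\frac1{4\pi}\int_{\cC_p}\Box f\,d\mu,
\end{equation}
where $f_{\rm hom}$ is the free wave with the same Cauchy data $(f_0,f_1)$ as $f$.

\begin{lem}\label{free}
Let $a\in\mathbb{R}$. In $\{w\ge R\}$, with a constant depending only on $a$,
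\[
|f_{\rm hom}|^2\les r^{-2}\int_w^{w+r}s^{-2-a}ds\cdot\int_{r\ge R}r^a\Big(\sum_{l\le2}r^{2l}|\bar\nabla^lf_0|^2+\sum_{l\le1}r^{2l+2}|\bar\nabla^lf_1|^2\Big)dx .
\]
\end{lem}

\begin{proof}
For data supported in $\{r\le2\}$ we have $|f_{\rm hom}|\les r^{-1}\|(f_0,f_1)\|_{H^2\times H^1}$. For $t\le4$ this follows from the energy estimate and Sobolev embedding. For $t\ge4$ it follows from the formula by spherical means and the trace theorem.

In general, extend the data to $\{r\ge R/2\}$ and decompose them into pieces supported in $\{U/2\le r\le2U\}$, with $U$ dyadic. After rescaling, each piece contributes at most $(U/r)U^{-(3+a)/2}c_U$, where $\sum c_U^2$ is bounded by a multiple of the last integral in the statement. Only the pieces with $w/2\le U\le2v$ contribute. The Cauchy-Schwarz inequality finishes the proof.
\end{proof}

We apply \eqref{kirch} to the Cartesian components of
\[
P_0[G]=G,\qquad P_1[G]=(i_SG,\ i_S{}^*G),\qquad P_2[G]=S^\flat\wedge i_SG-\tfrac12\tau^2G .
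\]
Suppose $dG=0$ and $\pa^\nu G_{\mu\nu}=j_\mu$. Then
\begin{equation}\label{waveP}
\Box P_0[G]=-dj,\qquad \Box P_1[G]=-P_1[dj]-(2j,0),\qquad \Box P_2[G]=-P_2[dj]-2S^\flat\wedge j .
\end{equation}
The first identity is standard, and the second follows from $\nabla S=\mathrm{Id}$. In the third, the remaining terms are $2d(i_SG)-4G-2\nabla_SG$. They cancel because $d(i_SG)=\Lie_SG=\nabla_SG+2G$.

In the frame $\{N,S/\tau,e_1,e_2\}$ one sees that $|P_1[G]|_N\approx\tau|G|_N$ for every $2$-form $G$. Since $P_1[G](S)=0$ and $N-(\tau/r)\pa_t$ is parallel to $S$, it follows that
\begin{equation}\label{test}
\tau|G|_N\approx\sum_X|P_1[G](X)|,\qquad X\in\{e_1,\ e_2,\ (\tau/r)\pa_t\}.
\end{equation}
When $b=0$, evaluation on the null frame gives
\begin{equation}\label{Pcomp}
|P_1[G]|\approx r(|\a|+|\rho|+|\si|)+w|\ab|,\qquad |P_2[G]|\approx r^2|\a|+rw(|\rho|+|\si|)+w^2|\ab| .
\end{equation}

\subsection{Energy identities}

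Let $\hat D\psi=r^{-1}D(r\psi)$, and let $T=T[\psi]+T[G]$, where
\[
T[\psi]_{\mu\nu}=\Re(\hat D_\mu\psi\,\overline{\hat D_\nu\psi})-\tfrac12m_{\mu\nu}\ell,\quad
\ell=\hat D^\mu\psi\,\overline{\hat D_\mu\psi}+|\psi|^2,\quad
T[G]_{\mu\nu}=G_{\mu\la}G_\nu{}^\la-\tfrac14m_{\mu\nu}G_{\la\kappa}G^{\la\kappa}.
\]
Both tensors are nonnegative on pairs of future directed causal vectors. We have
\begin{gather*}
T(L,L)=|\hat D_L\psi|^2+|\a|^2,\quad T(L,\Lb)=|\sD\psi|^2+|\psi|^2+\rho^2+\si^2,\quad T(\Lb,\Lb)=|\hat D_\Lb\psi|^2+|\ab|^2,\\
2T[\psi](N,N)=|\hat D\psi|_N^2+|\psi|^2,\qquad 2T[\psi](K,z)=\tau\vs\big(|\hat D\psi|_\tg^2+|\psi|^2\big).
\end{gather*}
Replacing $D$ by $\hat D$ does not change $J[\psi]$. Since $|dr/r|_N\les\tau^{-1}$,
\begin{equation}\label{hat}
|D\psi|_N^2+\tau^{-2}|\psi|^2\les(1+\tau^{-2})T[\psi](N,N),\qquad
\tau\vs\big(|D\psi|_\tg^2+\tau^{-2}|\psi|^2\big)\les(1+\tau^{-2})T[\psi](K,z).
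\end{equation}

Suppose $(\Box_A-1)\psi=h$, $dG=0$ and $\pa^\nu G_{\mu\nu}=j_\mu$. The tensor $r^2T[\psi]$ is the usual energy momentum tensor of $r\psi$, and $\Box_A(r\psi)-2r^{-1}D_r(r\psi)=r\Box_A\psi$. Therefore
\[
\pa^\mu T_{\mu\nu}=\Re(h\,\overline{\hat D_\nu\psi})+F_{\nu\mu}J[\psi]^\mu-G_{\nu\mu}j^\mu+r^{-1}(\pa_\nu r)\,\ell .
\]
The symmetric part of $\nabla K$ is $\bt/r$ times the metric of the spheres. Also $Kr=\bt$ and $\sum_BT(e_B,e_B)=|\sD\psi|^2-\ell+\rho^2+\si^2$. The terms containing $\ell$ cancel, and we obtain
\begin{equation}\label{divK}
\begin{split}
\pa^\mu(T_{\mu\nu}K^\nu)&=\bt r^{-1}\big(|\sD\psi|^2+\rho^2+\si^2\big)+\mathrm{Err}\ \ge\ \mathrm{Err},\\
\mathrm{Err}&=\Re(h\,\overline{\hat D_K\psi})+F(K,J[\psi])-G(K,j).
\end{split}
\end{equation}

All the hypersurfaces we use are pieces of graphs $\{t=f(x)\}$ with $f$ $1$-Lipschitz. The flux of a future directed causal vector field $X$ through such a graph is $\int T(X,\pa_t+\bar\nabla f)dx\ge0$. For a bounded region $\{0\le t\le f(x)\}$, the flux through the top equals the flux through the bottom minus $\iint\pa^\mu(T_{\mu\nu}X^\nu)$. The flux through $\cC_p$ is $\int T(X,z)d\mu$.

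Let $\cK[\psi,G](W)$ be the supremum, over all such graphs, of the flux of $K_0$ through the part of the graph in $\cD_W$. The null components of $T$ show that
\begin{equation}\label{Kcontrols}
WE[\psi](W)+\int_{\cH_W}r|D_L\psi|^2+\int_{\Hb^W_V}r(|\sD\psi|^2+|\psi|^2)\les\cK[\psi](W).
\end{equation}

\begin{lem}\label{energy}
Let $b=0$, and suppose $|\mathrm{Err}|\les r^{-c}T(N,N)+g$ in $\cD$, with $g\ge0$. Then for $W\ge R$,
\[
\cK[\psi,G](W)\les\int_{\cD_W\cap\{t=0\}}r\big(|D\psi|^2+|\psi|^2+|G|^2\big)dx+\iint_{\cD_W}g .
\]
\end{lem}

\begin{proof}
Let $\chi=\exp(\Lambda(v^{-c}-w^{-c}))$, so that $e^{-\Lambda}\le\chi\le1$. Its Minkowski gradient is $\nabla\chi=c\Lambda\chi(v^{-1-c}\Lb+w^{-1-c}L)$. Since $v^{-1}\Lb+w^{-1}L=2\tau^{-2}K$, we have $T(K,\nabla\chi)\ge c\Lambda\chi r^{-c}T(N,N)$. For $\Lambda$ large, \eqref{divK} gives $\pa^\mu(\chi T_{\mu\nu}K^\nu)\ge-Cg$. Integrate over $\{0\le t\le\min(f,r-W,v_*-r)\}$.
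\end{proof}

For the Maxwell field we include derivatives at once. Since $\Om_{0i}=-\om_iK_0-t(\pa_i-\om_i\pa_r)$, a $1$-form $\xi$ satisfies
\begin{equation}\label{Gnorm}
|\xi|_\Ga:=\sum_{Z\in\Ga}w^{-\zeta(Z)}|\xi(Z)|\approx r|\xi_L|+r|\slashed\xi|+w|\xi_\Lb| .
\end{equation}
For a $2$-form put $|G|_\sharp=rw^{-1}|\a[G]|+|G|$. With sums over all strings $Z^l$ of length $l\le k$, define
\begin{gather*}
|\xi|_{\Ga,k}=\sum w^{-\zeta(Z^l)}|\Lie_Z^l\xi|_\Ga,\qquad |G|_{\sharp,k}=\sum w^{-\zeta(Z^l)}|\Lie_Z^lG|_\sharp,\\
\cM_{a,k}[G]=\sup_{W\ge R}\sum W^{-2\zeta(Z^l)}\cM_a[\Lie_Z^lG](W).
\end{gather*}

\begin{lem}\label{maxwell}
Let $dG=0$ and $\pa^\nu G_{\mu\nu}=j_\mu$ in $\cD$, and let $0<a<2$. With constants depending on $a$,
\begin{equation}\label{max1}
\cM_{a,k}[G]\les\sum_{l\le k}\int_{\cD\cap\{t=0\}}r^{a+2l}|\pa^lG|^2dx+\iint_{\cD}r^{\max(a-1,0)}|j|_{\Ga,k}^2 .
\end{equation}
If $a<1$, then also
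\begin{equation}\label{max2}
\iint_\cD r^{a-2}w^{\frac12}|G|_{\sharp,k}^2\les\cM_{a,k}[G].
\end{equation}
\end{lem}

\begin{proof}
The operators $\Lie_Z$ commute with Maxwell's equations, and $W^{-\zeta}\le w^{-\zeta}$ in $\cD_W$. At $t=0$ we have $r^{-\zeta(Z^l)}|\Lie_Z^lG|\les\sum_{i\le l}r^i|\pa^iG|$. For \eqref{max1} it is therefore enough to bound $\cM_a[G](W)$ by the right side with $k=0$ and with $\cD_W$ in place of $\cD$.

For the multiplier $r^aL$ we have
\[
\pa^\mu\big(r^aT[G]_{\mu\nu}L^\nu\big)=\tfrac12r^{a-1}\big(a|\a|^2+(2-a)(\rho^2+\si^2)\big)-r^aG(L,j).
\]
Here $r^a|G(L,j)|\les r^{a-1}(|\a|+|\rho|)|j|_\Ga$. The Cauchy-Schwarz inequality now bounds the last three terms of $\cM_a[G](W)$.

For the multiplier $\pa_t$ the error is $|G(\pa_t,j)|\les(r^{-1}|G|+w^{-1}|\rho|)|j|_\Ga$. Let $E_*=\sup_{W'\ge W}E[G](W')$. Integrating $\ab$ over incoming cones and the other components over outgoing cones, we get $\iint_{\cD_W}(r^{-2}|G|^2+w^{-2}\rho^2)\les W^{-1}E_*$. Hence
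\[
E_*\les\int_{\cD_W\cap\{t=0\}}|G|^2dx+W^{-1}\iint_{\cD_W}|j|_\Ga^2 .
\]
Multiplying by $W^a$ completes the proof of \eqref{max1}.

For $a<1$ the same two foliations bound the part of the integral in \eqref{max2} over $\{W\le w\le2W\}$ by $CW^{-1/2}\cM_{a,k}[G]$. Sum over dyadic $W$.
\end{proof}

\subsection{The decay of energy flux}

The $K$-energy of $F$ may be infinite, so we first remove a free field. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\varrho(x)=\chi(r/v_*)J_0(0,x),\qquad E'(x)=-x\int_1^\infty\varrho(sx)s^2ds .
\]
Then $\mathrm{div}\,E'=\varrho$. By \eqref{data2} and Minkowski's inequality,
\begin{equation}\label{Eprime}
\sum_{l\le2}\|\bar\nabla^lE'\|_{L^2(r\ge U)}\les U^{1-\b},\qquad U\ge R .
\end{equation}
The field $E-E'$ is divergence free for $R\le r\le v_*$. Let $\Fo$ be the solution of the source free Maxwell equations in $\cD$ with data $(E-E',H)$. Then $F'=F-\Fo$ is closed, satisfies $\pa^\nu F'_{\mu\nu}=J_\mu$, and has data $(E',0)$. We have $2c\le\ga$, and the Coulomb field can be included in the following norms because $2c<1$. So \eqref{data2} and \eqref{Eprime} give, at $t=0$,
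\begin{equation}\label{data3}
\sum_{l\le2}\int r^{2c+2l}\big(|\pa^lF|^2+|\pa^l\Fo|^2\big)dx+\sum_{l\le2}\int r^{1+2l}|\pa^lF'|^2dx\les1 .
\end{equation}
The integrals are over $\{r\ge R\}$, with the time derivatives of $\Fo$ defined there by the evolution equations.

\begin{prop}\label{basic}
For all $W\ge R$ we have $\cK[\phi,F'](W)\les W^{1-\b}$.
\end{prop}

\begin{proof}
Let $b=0$. By \eqref{waveP}, $P_1[\Fo]$ is a free wave in $\cD$. Lemma \ref{free} with $a=2c-2$ and \eqref{test} give $\tau|\Fo|_N\les r^{-1/2}$. For $(\psi,G)=(\phi,F')$ we have $\mathrm{Err}=\Fo(K,J)$, so $|\mathrm{Err}|\les r^{-1/2}T(N,N)$. Apply Lemma \ref{energy}, \eqref{data1} and \eqref{Eprime}.
\end{proof}

\subsection{Commutators}

Let $Q(G,\psi,Z)=2iZ^\nu G_{\mu\nu}D^\mu\psi+i\pa^\mu(Z^\nu G_{\mu\nu})\psi$. We recall from \cite[Section 2.4]{KWY} two algebraic identities, valid for Killing fields $X$ and $Y$:
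\begin{align}
(\Box_A-1)D_X\phi={}&Q(F,\phi,X),\label{com1}\\
(\Box_A-1)D_XD_Y\phi={}&Q(F,D_Y\phi,X)+Q(F,D_X\phi,Y)+Q(F,\phi,[X,Y])\notag\\
&+Q(\Lie_XF,\phi,Y)-2F_{X\mu}F^\mu{}_Y\,\phi .\label{com2}
\end{align}
With sums over all strings $Z^l$ of length $l\le k$, put
\[
\Phi_k=\sum w^{-\zeta(Z^l)}|D_Z^l\phi|,\qquad h_k=\sum w^{-\zeta(Z^l)}|(\Box_A-1)D_Z^l\phi| .
\]

\begin{lem}\label{comm}
In $\cD$, for $X,Y\in\Ga$ and $k\le2$,
\begin{gather}
w^{-\zeta(XY)}|F(X,Y)\phi|\les\Phi_2,\qquad |J|_{\Ga,k}\les\sum_{i+l=k+1}\Phi_i\Phi_l,\label{Jbound}\\
h_1\les(|F|_\sharp+|\phi|^2)\Phi_1,\qquad h_2\les(|F|_\sharp+|\phi|^2)\Phi_2+|\phi|\Phi_1^2+|F|_{\sharp,1}\Phi_1 .\label{hbound}
\end{gather}
\end{lem}

\begin{proof}
The bracket $[X,Y]$ is a combination of elements of $\Ga$ of signature $\zeta(XY)$. The first bound follows from $iF(X,Y)\phi=[D_X,D_Y]\phi-D_{[X,Y]}\phi$. The second follows from $J(Y)=\Im(\phi\overline{D_Y\phi})$, the formula $(\Lie_X\xi)(Y)=X(\xi(Y))-\xi([X,Y])$ and the Leibniz rule.

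For $Z\in\Ga$, the coefficients of $L$ and $e_B$ in $w^{-\zeta(Z)}Z$ are $O(r)$, and that of $\Lb$ is $O(w)$. Moreover
\[
|G(L,\xi)|\les|\rho||\xi_L|+|\a||\slashed\xi|,\qquad |G(e_B,\xi)|\les|\a||\xi_\Lb|+|\ab||\xi_L|+|\si||\slashed\xi| .
\]
Hence $w^{-\zeta(Z)}|G(Z,\xi)|\les|G|_\sharp|\xi|_\Ga$. With $j_\mu=\pa^\nu G_{\mu\nu}$, this gives
\[
w^{-\zeta(Z)}|Q(G,\psi,Z)|\les|G|_\sharp\big(|D\psi|_\Ga+|\psi|\big)+|j|_\Ga|\psi| .
\]
Together with \eqref{Jbound}, this bounds all the $Q$ terms in \eqref{com1} and \eqref{com2}. The last term of \eqref{com2} is $\pm2F(X,\xi)$ with $\xi=\phi\,i_YF$, and $w^{-\zeta(Y)}|\xi|_\Ga\les\Phi_2$ by \eqref{Jbound}.
\end{proof}

\section{Proof of main theorem}

The main step is the following weak decay estimate. It takes the place of a bootstrap assumption.

\begin{prop}\label{weak}
With $b=0$, we have in $\cD$
\[
|F|_N\les r^{-1}w^{-\frac12}(w/r)^c,\qquad |F|_\sharp+|\phi|^2\les r^{-\frac12}w^{-1}(w/r)^c .
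\]
\end{prop}

We prove it in Sections \ref{s31} and \ref{s32}. There $R'\ge R$ and $0\le b<R'$ are arbitrary. The constants $C$ and the implicit constants do not depend on $R'$ or $b$. Constants denoted by $C'$ may depend in addition on an upper bound for $R'/(R'-b)$. Thus in $\cD_{R'}$ we have $1\le w\le C'\bw$ and $\tau^{-1}\le C'e^{-\eta}$.

\subsection{Estimates on backward light cones}\label{s31}

Define
\[
\m=\tau^2(|F|_N+|\phi|^2),\qquad \Theta(\eta)=\sup\{\m(q)/w_q:\ q\in\cD_{R'},\ \eta_q\le\eta\},
\]
with $\sup\emptyset=0$. For $p\in\cD_{R'}$ let
\[
\cF_p[\psi]=\int_{\cC_p}T[\psi](K,z)\,d\mu+\sup_{\cC_p\cap\{t=0\}}\tau^2|\psi|^2,\qquad Y(p)^2=\sum_{Z\in\Ga_p}\cF_p[D_Z\phi].
\]
Let $\Sigma_\eta$ be the level set of $\eta$ in $\cD_{R'}$. It is a piece of the graph $\bt=r\tanh\eta$. The density of the $K$-flux through it is $r^{-1}T(K,K)dx$, and
\begin{equation}\label{coarea}
T(N,N)\,dxdt=r^{-1}T(K,K)\,dx\,d\eta .
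\end{equation}
Write $d\mathfrak e=r^{-1}T[\phi](K,K)dx$. Since $2K_0-K$ is future directed and causal, Proposition \ref{basic} and \eqref{data1} give
\begin{equation}\label{zero}
\cF_p[\phi]\les1,\qquad \int_{\Sigma_\eta\cap\cD_W}w^2\,d\mathfrak e\les W^{3-\b}\quad(W\ge R').
\end{equation}

\begin{lem}\label{Ylem}
For $p\in\cD_{R'}$,
\[
Y(p)\les1+\int_0^{\eta_p}g(\eta)\,d\eta,\qquad\text{where}\quad g(\eta)^2=\int_{\Sigma_\eta}(1+\tau^{-2})\m^2\,d\mathfrak e .
\]
\end{lem}

\begin{proof}
Let $Z\in\Ga_p$ and $\psi=D_Z\phi$. By \eqref{com1} and Lemma \ref{geom}(2), in $\mathcal J_p$ we have
\[
|(\Box_A-1)\psi|\les\tau^{-1}\m\big(|D\phi|_N+\tau^{-1}|\phi|\big),\qquad|\psi|\les\tau|D\phi|_N .
\]
So by \eqref{hat}, the error in \eqref{divK} with $G=0$ satisfies
\[
|\mathrm{Err}|\les\m\big(|D\phi|_N+\tau^{-1}|\phi|\big)|\hat D\psi|_N\les(1+\tau^{-1})\,\m\,T[\phi](N,N)^{\frac12}\,T[\psi](N,N)^{\frac12}.
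\]
On $\mathcal J_p\cap\{t=0\}$ we have $|Z|+|K|+\tau\les r$ and $|\pa Z|\les1$. By \eqref{data1}, the initial $K$-energy of $\psi$ and the supremum in $\cF_p[\psi]$ are bounded.

Let $X(\eta)$ be the $K$-flux of $\psi$ through the upper boundary of $\{q\in\mathcal J_p:\eta_q\le\eta\}$. By \eqref{divK} and \eqref{coarea}, $X(\eta)\les1+\int_0^\eta gX^{1/2}d\eta'$. Hence $X(\eta_p)^{1/2}\les1+\int_0^{\eta_p}g\,d\eta$.
\end{proof}

\begin{lem}\label{mlem}
Let $p\in\cD_{R'}$ and $0<\ep\le1$, and put
\[
I_\ep=\ep w_p\Theta(\eta_p)+\ep^{-1}w_p^{-1}e^{-\eta_p}\Theta(\eta_p-\ep).
\]
Then
\begin{equation}\label{mlin}
\m(p)\le C'w_p^{\frac12}+(C+C'e^{-\eta_p})Y(p)+C'I_\ep .
\end{equation}
If $b=0$, then also
\begin{equation}\label{mquad}
\tau_p^2|F(p)|_N\les w_p^{\frac12}r_p^{-c}+\tau_p^{-\frac12}\big(1+Y(p)^2\big)+I_\ep .
\end{equation}
\end{lem}

\begin{proof}
Write $Y=Y(p)$, and on $\cC_p$ put
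\[
\Psi=|D\phi|_{\Ga_p},\qquad \Xi=|D\phi|_\tg+\tau^{-1}|\phi|,\qquad d\nu=\tau\vs\,\Xi^2d\mu .
\]
Let $\cT=\{q\in\cC_p:\eta_p-\eta_q\le1\}$ be the tip of the cone. By \eqref{lambda}, on $\cT$ we have $\bw_q\approx\bw_p$, $w_q\approx w_p$ and $\tau_q\approx\tau_p$. By Lemma \ref{geom}(3), $\tau|D\phi|_N\les\Psi$ on $\cT$. From \eqref{hat}, \eqref{zero} and the mass term in the flux,
\begin{equation}\label{nu}
\nu(\cT)\les1+\tau_p^{-2},\qquad\nu(\cC_p)\le C',\qquad\int_{\cC_p}\tau\vs|\phi|^2d\mu\les1,\qquad\int_{\cC_p}\tau\vs\Psi^2d\mu\les Y^2 .
\end{equation}

\emph{Step 1: Hardy's inequality.} Parametrize $\cC_p$ by $z=s(N_p+\vartheta)$. By Lemma \ref{geom}(1), the norms defined by $N_p$ and $N_q$ are equivalent for $q\in\cT$, and $s\approx\vs\approx\tau_p(\eta_p-\eta_q)$ there. Each generator meets $\cT$ in an interval $0\le s\le s_1$. Either $s_1\approx\tau_p$, or the interval ends on $\{t=0\}$. The one dimensional Hardy inequality gives
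\[
\int_0^{s_1}|\psi|^2ds\les\int_0^{s_1}s^2|D_s\psi|^2ds+s_1\min_{[s_1/2,s_1]}|\psi|^2 .
\]
The last term is $\les\tau_p^{-2}\int_0^{s_1}s^2|\psi|^2ds$ in the first case, and $\les\tau_p|\psi(s_1)|^2$ in the second. Integrating in $\vartheta$ and using \eqref{hat}, we obtain
\begin{equation}\label{hardy}
\tau_p\int_\cT s^{-1}|\psi|^2d\mu\les(1+\tau_p^{-2})\cF_p[\psi].
\end{equation}

\emph{Step 2: the scalar field.} Along each generator, $|\phi(p)|^2\le2\int_0^{s_1}|\phi||D_s\phi|ds+\min_{[0,s_1]}|\phi|^2$. The minimum is $\les\tau_p^{-1}\int_0^{s_1}|\phi|^2ds$ in the first case, and $\les\tau_p^{-2}$ in the second. Hence, by \eqref{hardy},
\begin{equation}\label{phip}
\tau_p^2|\phi(p)|^2\les1+\tau_p\int_\cT s^{-1}|\phi|(\Psi+|\phi|)\,d\mu\les(1+\tau_p^{-2})(1+Y).
\end{equation}

\emph{Step 3: Kirchhoff's formula.} Let $X$ be one of the vectors in \eqref{test} at $p$, extended as a constant vector field. For $X=e_B(p)$ we have $|X|_N\les1+e^{\eta_q}\sin\theta$ at $q$. For $X=(\tau_p/r_p)\pa_t$ we have $|X|_N\les e^{\eta_q-\eta_p}$. In both cases $|X|_N\les1$ on $\cC_p$. Next,
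\begin{equation}\label{dJ}
(dJ)_{\mu\nu}=2\Im(D_\mu\phi\,\overline{D_\nu\phi})-F_{\mu\nu}|\phi|^2 .
\end{equation}
Of any two distinct vectors of the frame $\{z/\vs,e_1',e_2',N\}$, at least one is tangent to the cone. So $|dJ|_N\les|D\phi|_\tg|D\phi|_N+|F|_N|\phi|^2$. Also $|J|_N\le\tau\,\Xi|D\phi|_N$.

We apply \eqref{kirch} and \eqref{waveP} to $P_1[F](X)$. By \eqref{data3} and Lemma \ref{free}, with $a=2c-2$ and $R'$ in place of $R$, the homogeneous part is $O(r_p^{-1/2-c})$. Therefore
\begin{equation}\label{Fp}
\tau_p^2|F(p)|_N\les w_p^{\frac12}r_p^{-c}+\tau_p\int_{\cC_p}\tau\,\Xi|D\phi|_N\,d\mu+\tau_p\int_{\cC_p}\tau^{-1}\m|\phi|^2d\mu .
\end{equation}

\emph{Step 4: the cubic term.} Where $\eta_p-\eta_q\le\ep$, we have $s\les\ep\tau_p$ and $\m\les w_p\Theta(\eta_p)$. By \eqref{hardy}, this part of the last term in \eqref{Fp} is at most $C'\ep w_p\Theta(\eta_p)$. Elsewhere $\vs\gtrsim\ep\tau_p\la$, so
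\[
\frac{\tau_p\tau^{-1}\m}{\tau\vs}\les\frac{w_q\Theta(\eta_p-\ep)}{\ep\la\,\bw_q^2e^{2\eta_q}}\le C'\ep^{-1}w_p^{-1}e^{-\eta_p}\Theta(\eta_p-\ep).
\]
By \eqref{nu}, the last term in \eqref{Fp} is thus at most $C'I_\ep$.

\emph{Step 5: the quadratic term.} On the tip, the Cauchy-Schwarz inequality and \eqref{hardy} give
\begin{equation}\label{tip}
\tau_p\int_\cT\tau\,\Xi|D\phi|_N\,d\mu\les\tau_p\int_\cT\Xi\Psi\,d\mu\les\nu(\cT)^{\frac12}(1+\tau_p^{-1})Y .
\end{equation}
Off the tip $\vs\approx\tau_p\la$. We use Lemma \ref{geom}(4) and the identity $(\bw_q/\bw_p)/(\tau_q\la)=\tau_p^{-1}$ to get
\begin{equation}\label{far}
\tau_p\int_{\cC_p\setminus\cT}\tau\,\Xi|D\phi|_N\,d\mu\les\int_{\cC_p}\la^{-1}d\nu+\tau_p^{-1}\int_{\cC_p}\tau\vs\,\Xi\Psi\,d\mu
\les\int_{\cC_p}\la^{-1}d\nu+\tau_p^{-1}\nu(\cC_p)^{\frac12}Y .
\end{equation}
Now \eqref{mlin} follows from \eqref{phip}, \eqref{Fp}, Step 4, \eqref{tip}, \eqref{far} and \eqref{nu}, since $\tau_p^{-1}\le C'e^{-\eta_p}$.

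\emph{Step 6: the gain from the mass.} Let $b=0$, so that $\tau\ge1$ and $C'\les1$. By \eqref{lambda}, $\tau_q\ge\tau_p/\la$. Lemma \ref{geom}(3) and the identity in Step 5 then give $\Xi\les\la^2\tau_p^{-1}(\Psi+|\phi|)$. By \eqref{nu}, for every $\Lambda\ge1$,
\[
\nu(\cT)\les\tau_p^{-2}(1+Y^2),\qquad \int_{\cC_p}\la^{-1}d\nu\les\Lambda^{-1}+\Lambda^3\tau_p^{-2}(1+Y^2),
\]
where we split the last integral at $\la=\Lambda$. Take $\Lambda=\tau_p^{1/2}$ and insert these bounds in \eqref{tip} and \eqref{far}. This proves \eqref{mquad}.
\end{proof}

\subsection{Induction on null slabs}\label{s32}

\begin{prop}\label{slow}
With $b=0$ and $R'=R$, we have $\Theta(\eta)\les e^{\eta/8}$ and $Y(p)\les e^{\eta_p/8}$.
\end{prop}

\begin{proof}
Consider the statement
\[
\mathbf P(R'):\qquad \m\le M\,we^{\eta/8}\ \text{ in }\cD_{R'},\ \text{ for some $M$ independent of $v_*$}.
\]
By \eqref{Nnorm}, changing $b$ to $0$ changes $\m$ and $e^\eta$ by at most a factor $C'$ in $\cD_{R'}$. So the validity of $\mathbf P(R')$ does not depend on $b\in[0,R')$.

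\emph{A linear inequality.} Let $\mathcal U\subset\cD_{R'}$, and suppose that $\m\le Mwe^{\eta/8}$ in $\cD_{R'}\setminus\mathcal U$. We allow $C'$ to depend on $M$. Put $\kappa(\eta)^2=\int_{\Sigma_\eta\cap\,\mathcal U}w^2d\mathfrak e$. By \eqref{zero} and Lemma \ref{Ylem}, $\kappa\les1$ and
\[
Y(p)\le C'e^{\eta_p/8}+\int_0^{\eta_p}\big(C\kappa+C'e^{-\eta}\big)\Theta\,d\eta .
\]
Since $\Theta$ is nondecreasing and vanishes for $\eta<0$,
\[
e^{-\eta_p}\Theta(\eta_p-\ep)\le\ep^{-1}\int_0^{\eta_p}e^{-\eta}\Theta\,d\eta .
\]
Insert both bounds in \eqref{mlin}, divide by $w_p\ge1$, and take the supremum over $\eta_p\le\eta$. Choose $\ep$ so small that the term $C'\ep\Theta(\eta)$ can be absorbed. We obtain
\[
\Theta(\eta)\le C'e^{\eta/8}+\int_0^\eta\big(C_*\kappa(\eta')+C'e^{-\eta'}\big)\Theta(\eta')\,d\eta',
\]
where $C_*\les1$ does not depend on $R'$, $b$, $\mathcal U$ or $M$. By Gronwall's inequality, $\mathbf P(R')$ holds provided that
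\begin{equation}\label{small}
C_*\int_{\eta_1}^{\eta_2}\kappa\,d\eta\le\tfrac1{16}(\eta_2-\eta_1)+C'\qquad\text{for all }0\le\eta_1\le\eta_2 .
\end{equation}

\emph{The far region.} Take $b=0$ and $\mathcal U=\cD_{R'}$. By \eqref{zero}, $\kappa^2\les(R')^{3-\b}$. So there is $R_0\les1$ such that \eqref{small}, and hence $\mathbf P(R')$, holds for $R'\ge\max(R,R_0)$.

\emph{A thin slab.} Let $R\le R'\le R_0$ and $0<\delta\le1$, and assume $\mathbf P(R'+\delta)$. Take
\[
b=R'-\delta,\qquad\mathcal U=\{R'\le w\le R'+\delta\}\cap\cD .
\]
On $\mathcal U$ we have $\delta\le\bw\le2\delta$, so $e^{2\eta}\approx v/\delta$. Therefore, with $T=T[\phi]$,
\[
4T(N,N)=e^{2\eta}T(L,L)+2T(L,\Lb)+e^{-2\eta}T(\Lb,\Lb)\les\delta^{-1}T(K_0,L)+\delta v^{-1}T(K_0,\Lb).
\]
We integrate this over $\mathcal U\cap\{\eta_1\le\eta\le\eta_2\}$. For the first term we use outgoing cones, and $w$ ranges over an interval of length $\delta$. For the second we use incoming cones, and $\log v$ ranges over an interval of length at most $2(\eta_2-\eta_1)+C$. By \eqref{coarea} and Proposition \ref{basic},
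\[
\int_{\eta_1}^{\eta_2}\kappa^2d\eta\les R_0^2\big(1+\delta(\eta_2-\eta_1)\big),\qquad\text{so}\qquad
\int_{\eta_1}^{\eta_2}\kappa\,d\eta\les R_0\big(\delta^{\frac12}(\eta_2-\eta_1)+\delta^{-\frac12}\big).
\]
Thus \eqref{small} holds for some $\delta>0$ that depends only on $\ga$, $\b$ and the bound for $\E+|q_0|$. For this $\delta$, $\mathbf P(R'+\delta)$ implies $\mathbf P(R')$.

After at most $1+R_0/\delta$ steps we reach $\mathbf P(R)$, with $M\les1$. The bound for $Y$ now follows from Lemma \ref{Ylem} and \eqref{zero}.
\end{proof}

From now on $b=0$.

\begin{proof}[Proof of Proposition \ref{weak}]
Use \eqref{mquad} with $\ep=\tau_p^{-1/2}$. Since $\tau=we^\eta$, Proposition \ref{slow} gives
\[
\tau^2|F|_N\les w^{\frac12}r^{-c}+w\tau^{-\frac12}e^{\eta/4}=w^{\frac12}\big(r^{-c}+(w/v)^{\frac18}\big).
\]
This is the first estimate. The second follows from $|F|_\sharp\les e^\eta|F|_N$ and from \eqref{phip}, which gives $|\phi|^2\les\tau^{-2}e^{\eta/8}$.
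\end{proof}

\subsection{Energy decay estimates for the scalar field}

For $k=1,2$, with the sum over all strings $Z^l$ of length $l\le k$, let
\[
\cS_k(W)=\E+\sum W^{\b-1-2k-2\zeta(Z^l)}\cK[D_Z^l\phi](W).
\]
By \eqref{Kcontrols}, the first estimate in Theorem \ref{main}(2) follows from the next proposition.

\begin{prop}\label{scalar}
For $W\ge R$ we have $\cK[\phi](W)\les\E W^{1-\b}$ and $\cS_1(W)+\cS_2(W)\les\E$.
\end{prop}

We first record what $\cS_k$ controls. By \eqref{Kcontrols},
\begin{equation}\label{L2}
\int_{\cH_w}\Phi_k^2\les w^{2k-\b}\cS_k(w),\qquad \iint_\cD r^{-2}\Phi_{k+1}^2\les\sup_W\cS_k(W).
\end{equation}
For the second bound, note that $r^{-2}|D\psi|_\Ga^2\les|D_L\psi|^2+|\sD\psi|^2+w^2r^{-2}|D_\Lb\psi|^2$. The integral of this over $\{W\le w\le2W\}$ is $\les\cK[\psi](W)$, and $W^{1+2k-\b}$ is summable over dyadic $W$.

We apply Lemma \ref{sob} to $D_Z^l\phi$, using \eqref{data1} for the initial terms. On each sphere of $\cH_w$ this gives
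\begin{equation}\label{spheres}
r^{\frac52}w^{-\frac12}\|\Phi_k\|_2^2+r\|\Phi_k\|_4^2+r^3\|\Phi_{k-1}\|_4^2\les w^{2k-\b}\cS_k(w).
\end{equation}
For the third term we used \eqref{Gnorm} and \eqref{L2}. Then \eqref{BW} with $\Lambda=4r^2$ yields
\begin{equation}\label{sup}
\Phi_{k-1}^2\les r^{-\frac52}w^{\frac12+2k-\b}\log(2r)\,\cS_k(w).
\end{equation}

\begin{proof}[Proof of Proposition \ref{scalar}]
By Proposition \ref{weak}, $\tau|F|_N\les r^{-1/2}$. So for any $\psi$, with $G=0$,
\[
|\mathrm{Err}|\les r^{-c}T(N,N)+r^{1+c}w\,|(\Box_A-1)\psi|^2 .
\]
By \eqref{data1} and $\b>5$, the initial term in Lemma \ref{energy} for $\psi=D_Z^l\phi$, $l\le2$, is $\les\E W^{1-\b+2l+2\zeta(Z^l)}$. This proves the bound for $\cK[\phi]$. The powers of $W$ in $\cS_k$ are positive, so we also get
\begin{equation}\label{Sk}
\cS_k(W)\les\E+\iint_{\cD_W}r^{1+c}w^{\b-2k}h_k^2 .
\end{equation}
We will bound this integral by $\int_W^\infty n(w)\cS_k(w)dw$ for some $n\ge0$ with $\int_R^\infty n\,dw\les1$. Gronwall's inequality then gives $\cS_k\les\E$.

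\emph{First order.} By Proposition \ref{weak}, $r^{1+c}(|F|_\sharp+|\phi|^2)^2\les w^{c-2}$. By \eqref{L2}, the term $(|F|_\sharp+|\phi|^2)\Phi_k$ in \eqref{hbound} contributes $n=Cw^{c-2}$, for $k=1$ and for $k=2$. Hence $\cS_1\les\E$.

\emph{Derivatives of $F$.} By \eqref{spheres} and \eqref{sup} with $k=1$, and by \eqref{GN},
\begin{equation}\label{low}
\|\phi\|_\infty^2+\|\Phi_1\|_2^2\les r^{-2},\qquad\|\Phi_1\|_4^4\les\|\Phi_1\|_2^2\|\Phi_2\|_2^2\les r^{-2}\|\Phi_2\|_2^2 .
\end{equation}
Thus \eqref{Jbound} and \eqref{L2} give $\iint_\cD|J|_{\Ga,1}^2\les\iint_\cD r^{-2}\Phi_2^2\les1$. We apply Lemma \ref{maxwell} to $F'$ with $(a,k)=(\frac34,1)$, and to $\Fo$ with $(a,k)=(c,2)$. By \eqref{data3},
\begin{equation}\label{Fder}
\iint_\cD r^{-\frac54}w^{\frac12}|F'|_{\sharp,1}^2+\iint_\cD r^{c-2}|\Fo|_{\sharp,2}^2\les1 .
\end{equation}

\emph{Second order.} Three terms of $h_2$ remain: $|\phi|\Phi_1^2$, $|F'|_{\sharp,1}\Phi_1$ and $|\Fo|_{\sharp,1}\Phi_1$. For the first, \eqref{low} gives $\|\phi\,\Phi_1^2\|_2^2\les r^{-4}\|\Phi_2\|_2^2$, so it contributes $n=Cw^{c-3}$. For the second, \eqref{sup} with $k=2$ gives
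\[
r^{1+c}w^{\b-4}|F'|^2_{\sharp,1}\Phi_1^2\les r^{c-\frac32}w^{\frac12}\log(2r)|F'|^2_{\sharp,1}\cS_2(w)\les r^{-\frac54}w^{\frac12}|F'|_{\sharp,1}^2\cS_2(w).
\]
Rotations commute with the null decomposition, so $\big\||\Fo|_{\sharp,1}\big\|_4\les\big\||\Fo|_{\sharp,2}\big\|_2$ by \eqref{GN}. H\"older's inequality and the bound for $\|\Phi_1\|_4$ in \eqref{spheres} with $k=2$ give
\[
r^{1+c}w^{\b-4}\big\||\Fo|_{\sharp,1}\Phi_1\big\|_2^2\les r^{c-2}\big\||\Fo|_{\sharp,2}\big\|_2^2\,\cS_2(w).
\]
So the last two terms contribute
\[
n(w)=C\int_{\cH_w}\Big(r^{-\frac54}w^{\frac12}|F'|_{\sharp,1}^2+r^{c-2}|\Fo|_{\sharp,2}^2\Big),
\]
which is integrable by \eqref{Fder}. Hence $\cS_2\les\E$.
\end{proof}

\subsection{Decay estimates for the scalar field}

Proposition \ref{scalar} and \eqref{sup} give
\begin{equation}\label{Phi1}
\Phi_1^2\les\mathcal N:=\E\,r^{-\frac52}w^{\frac92-\b}\log(2r).
\end{equation}
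By \eqref{Gnorm}, this is the estimate for $D\phi$ in Theorem \ref{main}(1).

For $\phi$ itself we use the equation. Expanding $\phi=m^{\mu\nu}D_\mu D_\nu\phi$ in the null frame and commuting once, we find
\[
|\phi|\les\sum_\mu\big(|D_LD_\mu\phi|+|\sD D_\mu\phi|\big)+|F(L,\Lb)\phi|\les(rw)^{-1}\Phi_2,
\]
by \eqref{Gnorm} and \eqref{Jbound}. On a given sphere let $X_0=\|\phi\|_2$ and $X_2=\|\Phi_2\|_2$. Then $X_0\les(rw)^{-1}X_2$. Integration by parts gives $\|D_{\Om_{ij}}\phi\|_2^2\le X_0X_2$. By the first inequality in \eqref{GN}, $\big\||\phi|\big\|_{W^{1,4}}^2\les X_0^{1/2}X_2^{3/2}$. The last inequality in \eqref{GN} and \eqref{spheres} then give
\begin{equation}\label{phifinal}
\|\phi\|_\infty^2\les X_0X_2\les(rw)^{-1}X_2^2\les\E\,r^{-\frac72}w^{\frac72-\b}.
\end{equation}

\subsection{Energy and decay estimates for the Maxwell field}

By \eqref{Phi1} and \eqref{phifinal}, $r\Phi_1^2\les1$ and $r|\phi|^2\les r^{-2}$. So \eqref{Jbound}, \eqref{L2} and $\b>5$ give
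\[
\iint_\cD r|J|_{\Ga,2}^2\les\iint_\cD\big(r^{-2}\Phi_3^2+\Phi_2^2\big)\les\E .
\]
The Coulomb field solves the source free Maxwell equations in $\cD$. Hence Lemma \ref{maxwell} and \eqref{data2} yield $\cM_{\ga,2}[\tilde F]\les\E$. This completes the proof of Theorem \ref{main}(2).

We turn to the pointwise bounds. For $Z\in\Ga$ we have $w^{-\zeta(Z)}|Z|_N\les r$. By \eqref{dJ}, Proposition \ref{weak}, \eqref{Phi1} and \eqref{phifinal}, for $X,Y\in\Ga$,
\[
|J|_\Ga+w^{-\zeta(XY)}|dJ(X,Y)|\les\Phi_1^2+r^2|F|_N|\phi|^2\les\mathcal N .
\]
By \eqref{Gnorm}, the null components of $dJ$ thus satisfy $r^2(|\a|+|\si|)+rw(|\rho|+|\ab|)\les\mathcal N$. Also $w|J|+|S^\flat\wedge J|\les|J|_\Ga$. So \eqref{waveP} and \eqref{Pcomp} give
\[
|\Box P_l[\tilde F]|\les w^{l-2}\mathcal N,\qquad l=0,1,2 .
\]
For a function $g\ge0$ of $(w,r)$ alone, integrating out the angle gives
\[
\int_{\cC_p}g\,d\mu\le\frac{2\pi}{r_p}\int_{w_p}^\infty\int_w^\infty g\,r\,dr\,dw .
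\]
Hence the integral in \eqref{kirch} for $P_l[\tilde F]$ is bounded by
\[
C\E r_p^{-1}\int_{w_p}^\infty w^{l+2-\b}\log(2w)\,dw\les\E r_p^{-1}w_p^{l-2}.
\]
For the homogeneous part we use \eqref{data2} and Lemma \ref{free} with $a=\ga-2l$. Since $w^{2l-4}\les\int_w^{2w}s^{2l-2-\ga}ds$, we obtain
\[
|P_l[\tilde F]|^2\les\E r^{-2}\int_w^{w+r}s^{2l-2-\ga}ds .
\]
By \eqref{Pcomp}, the cases $l=0$, $1$ and $2$ give the bounds for $\ab$, for $(\tilde\rho,\si)$ and for $\a$ respectively. Theorem \ref{main} is proved. \qed

\subsection{Arbitrary light cones}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $x_0=-(2T+2)n$, where $n$ is one of the six unit vectors along the coordinate axes. In this proof primes denote quantities defined with $x_0$ as the spatial origin. The Coulomb fields centered at $0$ and at $x_0$ differ by a field whose derivatives of order $l$ are $O(r^{-3-l})$ at infinity. As the data are smooth, their norm \eqref{norm} about $x_0$, with $R=1$, is finite. So Theorem \ref{main} holds in each of the six regions $\{w'\ge1\}$.

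Let $r\ge\max(1,t-T)$, and choose $n$ with $n\cdot\om\ge\frac12$. Then $r+T+1\le r'\le r+2T+2$. Hence $w'\ge1$, $w'\approx1+|r-t|$ and $r'\approx r$, with constants depending on $T$.

It remains to change frames. We have $\om-\om'=O(r^{-1})$ and $(\om-\om')\cdot\om'=O(r^{-2})$. So for a $1$-form $\xi$ and a $2$-form $G$,
\begin{gather*}
|\xi_L|+|\slashed\xi|\les|\xi_{L'}|+|\slashed\xi{}'|+r^{-1}|\xi|,\qquad |\rho|+|\si|\les|\rho'|+|\si'|+r^{-1}|G|,\\
|\a|\les|\a'|+r^{-1}(|\rho'|+|\si'|)+r^{-2}|G| .
\end{gather*}
Since $\ga<2$, the additional terms satisfy the bounds of Theorem \ref{main}(1), and so does the $O(r^{-3})$ difference of the Coulomb fields. Finally, these bounds show that the energy of $\phi$ in $\{|r-t|\le T\}$ at time $t$ is $O(t^{-1/2}\log t)$.
\end{proof}

\end{document}
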